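# Microscopic theory of the threshold, anisotropic narrowing and bistability of Hanle signals in cesium vapor under strong spin exchange and linearly polarized pumping

Claude

*Autonomous unpublished manuscript*

## Abstract

Dense cesium vapor pumped by linearly polarized light near zero magnetic field shows anisotropically narrowed Hanle resonances and, above a threshold density, bistability. These effects have so far been described only phenomenologically. We derive them from the ground-state master equation. For an unresolved excited state, we obtain the exact threshold and equation of state of spontaneous polarization at any pump rate, and prove that the magnitude of the polarization is unique. An expansion about this solution gives a three-dimensional equation of motion with explicit coefficients. Circular dichroism fixes the polarization axis perpendicular to both the beam and its electric field, and dispersive light coupling lets a weak transverse field select the sign. Closed expressions follow for the resonance widths, the boundaries of bistability and the coercive field. The theory attributes the narrow rotation signal to circular birefringence and the narrow absorption signal to a change of hyperfine populations. It also predicts self-sustained precession.

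## I. Introduction

Spin-exchange (SE) collisions conserve angular momentum and therefore cease to relax the orientation of an alkali vapor in weak fields [1, 2]. Alignment, which underlies Hanle resonances in linearly polarized light [3], has no such protection. Nevertheless, Petrenko and Vershovskii found very narrow resonances in linearly pumped dense Cs vapor [4–6]. The narrowing appears in field scans along the light polarization. Near 100 °C the signal becomes bistable, and a transverse field of about 2 nT sets its sign [6].

These observations have been linked to spontaneous polarization (SP). Fortson and Heckel predicted SP and solved a one-dimensional model of it [7]. It was later observed and modeled with a density matrix [8, 9]. Horowicz *et al.* measured its critical behavior and computed its phase diagram numerically [10]. In those studies the polarization lies along a prescribed axis.

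Near zero field the axis must itself be explained. The model of Ref. [6] postulates the gain, saturation, seed and axis, and leaves open how the field selects the sign. Vershovskii's extension [11] describes an established polarized mode through assumed gain and relaxation laws. It does not treat the onset of SP or derive its three-dimensional dynamics.

Here we calculate all of these quantities from atomic parameters. We build on the master equation for hyperfine-selective pumping studied by Yan, Hu and Zhao [12], and on the known conversion of alignment into orientation by light shifts [13]. To our knowledge, the uniqueness proof, the vector equation with its coefficients, and the selection of axis and sign are new.

The threshold and equation of state are exact for an unresolved excited state. The field-dependent results are leading-order expansions under stated conditions. The cell of Ref. [6] does not meet all of these conditions, so our comparison with it is qualitative.

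Section II states the master equation and its symmetries. Section III derives the threshold and the equation of motion, Section IV obtains the signals, and Section V compares them with experiment.

## II. Basic principles

As in Ref. [6], the beam travels along $z$ and is polarized along $x$. The field $\boldsymbol\omega=\gamma\mathbf B$, with $\gamma>0$, lies in the $xy$ plane. We label the levels $F=4,3$ by $a,b$, with projectors $\Pi_F$ and signs $s_a=1$, $s_b=-1$. For $I=7/2$,
$$K\equiv\Pi_a-\Pi_b=\tfrac12\mathbf I\cdot\mathbf S+\tfrac18 .$$
Ground-state hyperfine coherences are dropped, so $\rho=\rho_a+\rho_b$. The electron polarization is $\mathbf P=2\langle\mathbf S\rangle$. The tensors $Q^F$ are the means of $\frac12\{F_i,F_j\}-\frac13\mathbf F^2\delta_{ij}$ in $\rho_F$, and $Q^I$ is the analogous nuclear tensor.

A collision that preserves the nucleus and replaces the electron acts as
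$$\mathcal R_{\mathbf P}X=\sum_F\Pi_F\left[\mathrm{Tr}_SX\otimes(\tfrac12+\mathbf P\cdot\mathbf S)\right]\Pi_F. \tag{1}$$
The standard master equation for pressure-broadened $D_1$ pumping with quenching is [2, 12, 14]
$$\begin{aligned}\dot\rho={}&-i[K\boldsymbol\omega\cdot\mathbf F,\rho]+D\nabla^2\rho+R(\mathcal R_{\mathbf P}\rho-\rho)+R_{SD}(\mathcal R_0\rho-\rho)\\&+\sum_F\left[\mathcal R_0X_F-\tfrac12R_0(\Pi_FV^\dagger\Lambda_FV\rho_F+\text{H.c.})\right].\end{aligned}\tag{2}$$
Here $R$, $R_{SD}$ and $R_0$ are the SE, spin-destruction and peak absorption rates, and $D$ is the diffusion coefficient. Identifying the spin spaces of the ground and excited states gives $V=\mathbf e\cdot\boldsymbol\sigma$ for light polarization $\mathbf e$. The line shapes enter through $\Lambda_F=\sum_{F'}\ell_{F'F}\Pi_{F'}$, where $\ell_{F'F}=(1-i\Delta_{F'F}/\gamma_c)^{-1}$, $\Delta_{F'F}$ is the laser detuning and $\gamma_c$ is the optical half-width.

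The excited-state source is $X_F=\frac12R_0(\Lambda_FY_F+Y_F\Lambda_F^\dagger)$, with $Y_F=V\rho_FV^\dagger$. Its $ab$ and $ba$ blocks are divided by $1\pm i\delta\tau$. This accounts for evolution under the excited-state splitting $\delta$ during the mean time $\tau$ before the electron is randomized. The nuclear spin is assumed to be conserved thereafter. The usual sudden approximation is $\tau=0$.

Define real rates by
$$r_F=\tfrac12R_0\,\mathrm{Re}(\ell_{aF}+\ell_{bF}),\quad u_F+ih_F=\tfrac12R_0(\ell_{aF}-\ell_{bF}),\quad r_F-t_F+iv_F=\frac{r_F+ih_F}{1+i\delta\tau}.\tag{3}$$
For $V=\sigma_x$, the optical part of Eq. (2) equals $\sum_Fr_F(\mathcal R_0\rho_F-\rho_F)+\mathcal A\rho$, where
$$\begin{aligned}\mathcal A\rho=\tfrac12\sum_F\Big(&\mathcal R_0\big[u_F\{K,Y_F\}+iv_F[K,Y_F]+t_F(KY_FK-Y_F)\big]\\&-u_F\{K_F,\rho_F\}-ih_F[K_F,\rho_F]\Big)\end{aligned}\tag{4}$$
and $K_F=\Pi_F\sigma_xK\sigma_x\Pi_F$. All the optical anisotropy is in $\mathcal A$. Its rates are of order $\epsilon r_F$, where $\epsilon=\max(\delta/\gamma_c,\delta\tau)$.

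Three consequences of symmetry hold at any $\epsilon$.

First, the reflection $y\to-y$ preserves $B_y$, $P_y$ and $Q_{zx}$. It reverses $B_x$, $P_x$, $P_z$, $Q_{xy}$ and the rotation signal $S_B$. Thus $Q_{zx}$ can drive $P_y$ but not $P_z$, and $Q_{xy}$ cannot be a fixed multiple of $P_y$. Both couplings assumed in Ref. [6] are forbidden, although their combination gives a signal of the correct parity.

Second, consider a pair of opposite zero-field states followed in a scan of $B_x$:

- States along $x$ give $S_B=0$, by the reflection $x\to-x$.
- States along $z$ give an even signal, by a half-turn about $z$.
- States along $y$ give an odd signal, by the reflection $y\to-y$.

The observed signal is odd [6], which singles out $y$.

Third, the antiunitary reversal of all spins maps the local equation onto itself at the same $\mathbf B$, with $\mathbf P\to-\mathbf P$ and $(v_F,h_F)\to(-v_F,-h_F)$. A field can therefore prefer one sign of $\mathbf P$ only through the dispersive rates $v_F$ and $h_F$.

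## III. Theoretical model

Introduce the total rate of electron replacement in each level, and the fraction of it due to SE:
$$\lambda_F=R+R_F,\qquad R_F=r_F+R_{SD}>0,\qquad\alpha=R/\lambda_a,\qquad\beta=R/\lambda_b.\tag{5}$$
Let $\mathbf f_F=\mathrm{Tr}(\mathbf F\rho_F)$. The projection theorem gives $\mathbf P=(\mathbf f_a-\mathbf f_b)/4$ and $\langle\mathbf I\rangle=(7\mathbf f_a+9\mathbf f_b)/8$.

Since $8\mathbf FK=\mathbf F+\mathbf I+2\{\mathbf I,\mathbf I\cdot\mathbf S\}$, the state (1) has $\langle\mathbf F\rangle=\langle\mathbf I\rangle+\mathbf P/2$ and $\langle\mathbf FK\rangle=\langle\mathbf I\rangle/4+(11+2Q^I)\mathbf P/8$. The first moments of Eq. (2) are therefore
$$\begin{aligned}\lambda_a\mathbf f_a&=\tfrac58\mathbf j+\tfrac{R}{16}(15+2Q^I)\mathbf P+\mathbf w_a,\\ \lambda_b\mathbf f_b&=\tfrac38\mathbf j-\tfrac{R}{16}(7+2Q^I)\mathbf P+\mathbf w_b,\end{aligned}\tag{6}$$
where $\mathbf j=(7\lambda_a\mathbf f_a+9\lambda_b\mathbf f_b)/8$. The sources $\mathbf w_F$ collect $-\dot{\mathbf f}_F+s_F\boldsymbol\omega\times\mathbf f_F+D\nabla^2\mathbf f_F$ and the contributions of $\mathcal A$ and of any circular light. Solving Eq. (6) gives
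$$\begin{aligned}2\lambda_a\mathbf f_a&=R(15-Q^I)\mathbf P+37\mathbf w_a+45\mathbf w_b,\\ 2\lambda_b\mathbf f_b&=R(7-Q^I)\mathbf P+21\mathbf w_a+29\mathbf w_b.\end{aligned}\tag{7}$$
Substitution into $4\mathbf P=\mathbf f_a-\mathbf f_b$ yields the exact identity
$$R\left[15\alpha-7\beta-8-(\alpha-\beta)Q^I\right]\mathbf P+c_a\mathbf w_a+c_b\mathbf w_b=0,\tag{8}$$
with $c_a=37\alpha-21\beta$ and $c_b=45\alpha-29\beta$.

Consider first a uniform stationary vapor with $\epsilon=0$ and $\mathbf B=0$, so that $\mathbf w_F=0$. A polarized state obeys
$$15\alpha-7\beta-8=(\alpha-\beta)\,\mathcal Q(P),\tag{9}$$
where $\mathcal Q$ is the nuclear alignment along $\mathbf P$. Appendix A determines $\mathcal Q(P)$ exactly. It proves that Eq. (9) has exactly one root in $0<P<1$ if $15\alpha-7\beta>8$, and none otherwise. Thus SP exists if and only if
$$7R_b>15R_a\qquad\text{and}\qquad R>R_c=\frac{8R_aR_b}{7R_b-15R_a}.\tag{10}$$
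No spin-temperature approximation is made, so the result includes the experimental case $r_b\gg R$.

The unpolarized state loses stability at the same point. The linearized equations for $(\mathbf f_a,\mathbf f_b)$ have negative trace and determinant $\lambda_a\lambda_b(8-15\alpha+7\beta)/256$. The other multipoles have no linear feedback and are damped.

Near threshold, $\mathbf P$ is therefore the only slow variable. We now take $\epsilon$, $P^2$ and $15\alpha-7\beta-8$ to be small. Precession and diffusion are taken to be slow compared with the damping of the other multipoles. In $\mathbf w_F$ we may then use $\mathbf f_a=\frac{15}2\alpha\mathbf P$ and $\mathbf f_b=\frac72\beta\mathbf P$. Equation (8) becomes
$$\partial_t\mathbf P=\boldsymbol\Omega\times\mathbf P+D\nabla^2\mathbf P-\hat\Gamma^0\mathbf P-\eta_0P^2\mathbf P+\kappa_0\omega_y\mathbf e_y+\frac{8\bar r}{M}\zeta\,\mathbf e_z .\tag{11}$$
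Here $\zeta$ is the local helicity of the light, $\bar r$ is the mean absorption rate per atom, and
$$\begin{gathered}M=\tfrac12(15\alpha c_a+7\beta c_b),\qquad\boldsymbol\Omega=\frac{15\alpha c_a-7\beta c_b}{2M}\,\boldsymbol\omega,\\ \eta_0=\frac{21R}{64M}(\alpha-\beta)(11\alpha+5\beta)(5\alpha+3\beta)>0.\end{gathered}\tag{12}$$
For $\alpha,\beta\to1$ we recover the known slowed precession $\Omega=4\omega/11$ [1].

The remaining coefficients are calculated in Appendix B. The damping tensor is $\hat\Gamma^0=\mathrm{diag}(\Gamma^0_x,\Gamma^0_y,\Gamma^0_y)$. Write $\hat u_F=u_F/\lambda_F$, and likewise $\hat t_F$ and $\hat h_F$, and set
$$U=\frac{5\hat u_a+3\hat u_b}{9\alpha+7\beta},\qquad T=\frac{\hat t_b-\hat t_a}{9\alpha+7\beta}.$$
To first order in $\mathcal A$,
$$\begin{aligned}\Gamma^0_x-\Gamma^0_y=\frac{21R}{32M}\Big\{&(67\alpha-27\beta)\hat u_a+(45\alpha-21\beta)\hat u_b+2(5\alpha-3\beta)(3\hat t_b-7\hat t_a)\\&-3(\alpha-\beta)\left[11\alpha(U+3T)+5\beta(U+5T)\right]\Big\}.\end{aligned}\tag{13}$$

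The seed $\kappa_0$ arises at second order. Light creates $Q_{xx}$, the field $B_y$ turns it into $Q_{zx}$, and the dispersive terms convert $Q_{zx}$ into $P_y$. We retain it because it is the leading term that survives at $\mathbf P=0$. Equation (B5) gives it for finite $\tau$. For $\tau=0$,
$$\kappa_0=-\frac{21U}{128M}\left[11(17\alpha-9\beta)(13\alpha-5\beta)\hat h_a-(25\alpha-17\beta)(55\alpha-31\beta)\hat h_b\right].\tag{14}$$

Let $\tau=0$ and tune the laser to $3\to4'$, with $\gamma_c$ below the ground-state splitting. Then $t_F=0$, $u_F>0$ and $h_a>0>h_b$. Using $\alpha>\beta$ and $(11\alpha+5\beta)/(9\alpha+7\beta)\le11/9$, we find
$$\Gamma_x^0>\Gamma_y^0,\qquad\kappa_0<0$$
along the whole threshold curve. SP thus develops in the $yz$ plane, and the seed favors electron spin antiparallel to $B_y$.

The local atomic response cannot distinguish $y$ from $z$, but propagation can. A component $P_z$ makes the absorption rates of the two helicities $\bar r\pm gP_z$. For atomic density $n$ and photon flux $\Phi$,
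$$\zeta(z)=-\int_0^z\frac{ng}{\Phi}P_z\,dz'.\tag{15}$$
Take a slab of length $L$ with depolarizing windows, absorption coefficient $\mu=n\bar r/\Phi$ and small optical depth $d=\mu L$. At threshold, the angular-momentum balance in Appendix B gives
$$g=R_{SD}+(15\alpha+7\beta)\Gamma_D+\tfrac{21}{16}\alpha t_a>0,\qquad\Gamma_D=\pi^2D/L^2.\tag{16}$$
The light that supplies angular momentum along $z$ acquires the opposite helicity, and it depolarizes the atoms downstream. The component $P_y$ suffers no such loss.

We project Eq. (11) onto the lowest mode $\psi=\sin(\pi z/L)$. This requires the propagation terms, $\Omega_x$ and the net growth rate to be small compared with the mode spacing $3\Gamma_D$. From now on $\mathbf P$ denotes the mode amplitude:
$$\dot{\mathbf P}=\boldsymbol\Omega\times\mathbf P-\mathrm{diag}(\Gamma_x,\Gamma_y,\Gamma_z)\,\mathbf P-\eta P^2\mathbf P+\kappa\omega_y\mathbf e_y .\tag{17}$$
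Here $\eta=3\eta_0/4$, $\kappa=4\kappa_0/\pi$, and $\Gamma_{x,y}=\Gamma^0_{x,y}+\Gamma_D$, evaluated at the cell center. Since $\int_0^L\psi\int_0^z\psi\big/\int_0^L\psi^2=4L/\pi^2$,
$$\Gamma_z-\Gamma_y=\frac{32\,g\,d}{\pi^2M}>0.\tag{18}$$
The first instability is therefore along $y$, as the parity of the observed signal requires.

For weak pumping, $R_F\ll R$, this conclusion holds at any optical depth. In that case $\mu$ is constant and $g\propto\Phi(z)$ is positive and decreasing. The linear zero-field operator for $P_z$ is the self-adjoint operator for $P_y$ minus $(8\mu g/M)\int_0^z$. For any nonzero $\varphi$, with $\Psi=\int_0^z\varphi$,
$$2\,\mathrm{Re}\int_0^Lg\,\varphi^*\Psi\,dz=g(L)|\Psi(L)|^2-\int_0^Lg'|\Psi|^2dz>0.$$
Every $z$ mode therefore has a smaller growth rate than the leading $y$ mode.

## IV. Theoretical results

The zeroth moment of Eq. (2) at $\epsilon=0$ gives $7\lambda_an_a-9\lambda_bn_b=2R\langle\mathbf I\rangle\cdot\mathbf P$ for the stationary populations $n_F=\mathrm{Tr}\rho_F$. Hence, locally,
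$$n_b=\frac{7\beta}{9\alpha+7\beta}\left[1-\tfrac38\alpha(5\alpha+3\beta)P^2+O(P^4)\right].\tag{19}$$
Polarization in any direction empties the strongly absorbing level. The transmission signal thus increases as $S_T\propto P^2$, even without linear dichroism.

Circular birefringence gives
$$S_B\propto(15\alpha\,\mathrm{Im}\,\ell_a-7\beta\,\mathrm{Im}\,\ell_b)\,P_z,\qquad\ell_F=\tfrac12(\ell_{aF}+\ell_{bF}).\tag{20}$$
The wing of the $F=4$ line keeps this coefficient finite when the laser is resonant with $F=3$.

Below threshold all $\Gamma_i$ are positive. To first order in the seed, the stationary equations are
$$\Gamma_xP_x=\Omega_yP_z,\qquad\Gamma_yP_y=\kappa\omega_y-\Omega_xP_z,\qquad\Gamma_zP_z=\Omega_xP_y-\Omega_yP_x.$$
They give
$$S_B\propto P_z=\frac{\kappa\,\omega_y\Omega_x}{\Gamma_y\Gamma_z+\Omega_x^2+\Omega_y^2/k^2},\qquad k=\sqrt{\Gamma_x/\Gamma_y}.\tag{21}$$
This is a four-lobed pattern stretched along $y$ by the factor $k$. A rescaling of this kind was introduced empirically in Ref. [6]. In scans close to the two axes, the extrema lie at
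$$|\Omega_x|=\sqrt{\Gamma_y\Gamma_z},\qquad|\Omega_y|=\sqrt{\Gamma_x\Gamma_z}.\tag{22}$$
Only the first width vanishes as $\Gamma_y\to0$. The anisotropy and the signal amplitude both grow as $\Gamma_y^{-1/2}$, until $\eta P^2$ becomes comparable to $\Gamma_y$. Near zero field the ordinary alignment signal, of order $\epsilon^2\omega_x\omega_y/R^2$, is smaller than Eq. (21) by a factor of order $\Gamma_y\Gamma_z/R^2$.

Above threshold, let $\Gamma_y<0<\Gamma_x$ and first set $B_y=0$. Then $P_x$ decays. With $P_y+iP_z=Pe^{i\phi}$ and $\Gamma_\pm=(\Gamma_z\pm\Gamma_y)/2$,
$$\dot\phi=\Omega_x-\Gamma_-\sin2\phi,\qquad\dot P=(\Gamma_-\cos2\phi-\Gamma_+-\eta P^2)P.\tag{23}$$
The first equation is Adler's phase-locking equation [15]. Its stable roots have $\cos2\phi>0$ and give two opposite states:
$$\sin2\phi=\frac{\Omega_x}{\Gamma_-},\qquad\eta P^2=\sqrt{\Gamma_-^2-\Omega_x^2}-\Gamma_+ .\tag{24}$$
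For $\Gamma_+>0$ these states exist precisely when
$$|\Omega_x|<\sqrt{|\Gamma_y|\Gamma_z}.\tag{25}$$
Inside this interval $S_T$ is the same for both states, while $S_B\propto P\sin\phi$ is odd in $B_x$ and has opposite signs on the two branches. Outside it both signals vanish, so the signal region has sharp edges.

For $\Gamma_+<0$ the pair persists up to $|\Omega_x|=\Gamma_-$. Beyond that point $\phi$ rotates, and $\cos2\phi$ averages to zero over a turn. The quantity $P^{-2}$ then obeys a linear equation with mean damping $-2\Gamma_+>0$, so it converges to a periodic solution. The vapor precesses indefinitely in constant light, at the frequency $(\Omega_x^2-\Gamma_-^2)^{1/2}$.

Finally, restore $B_y$ close to threshold, where $|\Gamma_y|,\eta P^2,|\Omega_x|\ll\Gamma_x,\Gamma_z$. The components $P_x$ and $P_z$ are small and follow $P_y$ adiabatically. With $\Gamma_*=\Gamma_z+\Omega_y^2/\Gamma_x$,
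$$P_z=\frac{\Omega_x}{\Gamma_*}P_y,\qquad\dot P_y=\left(|\Gamma_y|-\frac{\Omega_x^2}{\Gamma_*}\right)P_y-\eta P_y^3+\kappa\omega_y.\tag{26}$$
The cubic always has exactly one root with the sign of $\kappa\omega_y$, and this root is stable. A second stable root exists if and only if
$$27\eta\kappa^2\omega_y^2<4\left(|\Gamma_y|-\Omega_x^2/\Gamma_*\right)^3.\tag{27}$$
Equality determines the coercive field.

Equation (26) answers the sign-selection question of Ref. [6]. A slow scan of $B_x$ enters the bistable region from outside, where only the first root exists. In the absence of noise, an arbitrarily weak $B_y$ therefore selects the sign. Reversing an established state requires the finite coercive field. If $B_y$ is removed, the state remains on its branch of Eq. (24), which is the memory effect.

## V. Discussion

Equation (17) yields the main features reported in Ref. [6]: four-lobed maps, narrowing along $x$, amplification, a threshold, sharp edges, hysteresis and memory. The remanent $P_y$ plays the role of the "internal field" introduced there. It is perpendicular to the beam and to $\mathbf E$, it retains the sign set by $B_y$, and it keeps the signal finite at $B_y=0$.

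Our reading of the signals differs from that of Refs. [6, 11], which infer from the narrow transmission resonances that linear dichroism dominates. Equation (19) shows that orientation alone produces such resonances. The effect is the scalar counterpart of the quadratic alignment found by Katz *et al.* [16].

The threshold can be estimated without fitting. For 200 Torr of N₂, $\gamma_c/2\pi\approx1.7$ GHz [17]. We use hyperfine splittings of 9.19 and 1.17 GHz, an oscillator strength of 0.344 and the input intensity of 30 mW/cm² [6]. These give $r_b\approx1.9\times10^5$ s⁻¹ and $r_a\approx6.8\times10^3$ s⁻¹. Neglecting $R_{SD}$, Eq. (10) gives $R_c\approx8.5\times10^3$ s⁻¹. The observed onset lies between 94 and 103 °C, where the rates in Ref. [11] imply $R\approx(0.7\text{–}1.3)\times10^4$ s⁻¹.

This agreement checks only the order of magnitude. The real cell is optically thick and has $\delta/\gamma_c\approx0.7$. Moreover, Ref. [11] quotes a pumping rate of $3\times10^4$ s⁻¹, well below our entrance value, and $R_c$ scales with that rate. We have also not derived the measured width along $y$, or the contraction of the signal region at large $|B_y|$. A quantitative fit requires solving Eq. (2) beyond our expansion.

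Three predictions can test the theory:

1. When $r_a\gg R_{SD}$, the threshold SE rate is proportional to the intensity. Stronger light then destroys SP at fixed density, at the point given by Eq. (10). Ref. [10] noted this tendency qualitatively.
2. At $B_y=0$, the field $B_x$ tilts the polarization from $y$ toward the beam. In Ref. [11] the polarization instead follows an effective field in the $xy$ plane.
3. When $\Gamma_y+\Gamma_z<0$, the static signal gives way to oscillations whose frequency starts from zero with a square-root law. Self-sustained precession is known in a cavity [18], whereas here no mirror is needed.

## VI. Conclusions

We have derived the zero-field dynamics of spontaneous polarization in linearly pumped Cs vapor from the master equation. For an unresolved excited state, Eqs. (9) and (10) give the exact polarization and threshold at any pump rate. Near threshold, the gain, saturation, seed and axis that earlier models assumed follow from atomic and cell parameters.

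The excited-state structure selects the plane perpendicular to $\mathbf E$, and circular dichroism selects the axis within that plane. Dispersive coupling lets $B_y$ select the sign. The anisotropic narrowing is the critical slowing down of the orientation along this axis, and it requires no conservation of alignment.

## Appendix A: Exact stationary state

Set $\epsilon=0$ and $\mathbf B=0$, and regard $\mathbf P$ in Eq. (2) as prescribed. The equation is then of Lindblad form. Its jump operators include $\Pi_{F'}\sigma_i\Pi_F$ and $\Pi_F$, which generate the full matrix algebra. The stationary state is therefore unique [19], and by axial symmetry it is diagonal in the projection $m$ along $\mathbf P$.

Let $x_{Fm}=\lambda_F\rho_{Fm}$. The electron is up with probability $q=(4+m)/8$ in $|a,m\rangle$ and $1-q$ in $|b,m\rangle$. A collision changes $m$ by at most one, so the stationary net flow between neighboring $m$ vanishes. For each $m$ and each electron direction, the incoming and outgoing fluxes are then equal. Hence
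$$x_{am}=q\,[qx_{am}+(1-q)x_{bm}]+(1-q)[(1-q)x_{am}+qx_{bm}].$$
It follows that $x_{bm}=x_{am}\equiv x_m$ for $|m|\le3$. This $m$-independent population ratio was found in Ref. [12].

The replaced electron has mean polarization $\alpha P$ for an atom leaving $a$, and $\beta P$ for an atom leaving $b$. Put $\nu_j=\alpha-j(\alpha-\beta)/8$. Zero net flow means $x_m(1+P\nu_{4+m})=x_{m+1}(1-P\nu_{3-m})$, so
$$\rho_{am}\propto\alpha x_m,\quad\rho_{bm}\propto\beta x_m,\quad x_m\propto\prod_{j=0}^{3+m}(1+P\nu_j)\prod_{j=0}^{3-m}(1-P\nu_j).\tag{A1}$$
In $|F,m\rangle$ the nuclear alignment is $m^2(1-s_F/4)-5$. This gives $Q^I=(3Q^a+5Q^b)/4$ and
$$\mathcal Q(P)=\sum_{F,m}\rho_{Fm}\left[m^2(1-s_F/4)-5\right]\le7.\tag{A2}$$
By Eq. (7), the state has polarization $P_{\rm out}=[15\alpha-7\beta-(\alpha-\beta)\mathcal Q]P/8$. If $\alpha\le\beta$, then $P_{\rm out}\le\alpha P<P$, and no polarized solution exists.

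For $\alpha>\beta$ we show that $\mathcal Q$ increases strictly. Put $\theta_j=\operatorname{artanh}(P\nu_j)$ and $\Theta_m=\sum_{j=4-m}^{3+m}\theta_j$. For $m=0,\dots,3$,
$$\frac{x_{m+1}+x_{-m-1}}{x_m+x_{-m}}=\frac{\cosh\Theta_{m+1}}{\cosh\Theta_m}\,\frac{\cosh\theta_{3-m}}{\cosh\theta_{4+m}}.$$
In each fraction, the upper argument and its derivative in $P$ exceed the lower ones, and all are nonnegative. Both fractions therefore increase with $P$. Consequently $\partial_P\ln\Pr(|m|)$ increases with $|m|$.

The mean nuclear alignment at fixed $|m|$ also increases with $|m|$. It equals $m^2(3\alpha+5\beta)/[4(\alpha+\beta)]-5\le25/4$ for $|m|\le3$, and 7 for $|m|=4$. The derivative $\mathcal Q'(P)$ is the covariance of these two increasing functions, so it is positive.

Finally, $\mathcal Q(0)=0$, and $P_{\rm out}<1$ at $P=1$ because all the populations are positive. This proves the statement following Eq. (9).

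Expanding Eq. (A1) gives $x_m\propto1+(9\alpha+7\beta)\left[mP/8+(5\alpha+3\beta)m^2P^2/64\right]+O(P^3)$. The sums $\sum_m[m^2-F(F+1)/3]^2$ are 308 for $a$ and 84 for $b$. Therefore
$$\mathcal Q=\tfrac{21}{64}(11\alpha+5\beta)(5\alpha+3\beta)P^2+O(P^4),\tag{A3}$$
which gives $\eta_0$.

## Appendix B: Optical source terms

*Orientation.* Nuclear spin injected through $\mathcal R_0$ is shared between $a$ and $b$ in the ratio $5:3$. It enters Eq. (8) with weight $c_I=(5c_a+3c_b)/8=40\alpha-24\beta$. The block-diagonal part of $\mathbf I$ is $\mathbf F-\mathbf FK/8$. The $u$, $t$ and $v$ terms of Eq. (4) therefore inject, per unit rate, the respective means in $Y_F$ of
$$\mathbf FK-\mathbf F/8,\qquad\mathbf S-\mathbf FK/8,\qquad\mathbf I\times\mathbf S/4 .$$

We use $\Pi_F\sigma_x\Pi_F=s_FF_x/4$ and $K=s_F(2\Pi_F-1)$. These give $K_F=s_F(F_x^2/8-1)$ and, within level $F$,
$$\sigma_xF_i\sigma_x\to\chi_iF_i,\qquad\sigma_xS_i\sigma_x\to\pm s_FF_i/8,\qquad\sigma_xF_iK\sigma_x\to s_F(F_xF_iF_x/8-\chi_iF_i).$$
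Here $\chi_x=1$, $\chi_y=1-s_F/4$, and the upper sign refers to $x$.

With $C=F(F+1)$, the rank-one parts of $F_x^3$, $F_xF_yF_x$ and $\frac12\{F_x^2,F_y\}$ are $(3C-1)F_x/5$, $(C-2)F_y/5$ and $(2C+1)F_y/10$. Thus $\mathcal A$ removes $u_FNf_{Fi}$ from level $F$ and injects the nuclear spin $(u_FJ_u+t_FJ_t)f_{Fi}$, with these coefficients:

| $F,i$ | $N$ | $J_u$ | $J_t$ |
|---|---|---|---|
| $a,x$ | 19/40 | 7/20 | 21/320 |
| $a,y$ | −39/80 | −63/160 | −7/80 |
| $b,x$ | 1/8 | 0 | −9/64 |
| $b,y$ | 11/16 | 27/32 | 0 |

The $z$ entries equal the $y$ entries. The rates $v_F$ and $h_F$ do not contribute here, by spin-reversal symmetry. Equation (8) gives
$$M\Gamma_i^0=R\left[8-15\alpha+7\beta+(\alpha-\beta)Q^I_{ii}\right]-\sum_F\frac{f_F}{P}\left[c_I(u_FJ_u+t_FJ_t)-c_Fu_FN\right],\tag{B1}$$
where $Q^I$ is now the light-induced alignment at $\mathbf P=0$.

*Alignment.* For the nucleus, $\sum_{m_I}(m_I^2-21/4)^2=168$. The map $\mathcal R_0$ therefore transfers nuclear alignment to $a$ and $b$ with weights $\frac34\cdot\frac{308}{336}=\frac{11}{16}$ and $\frac54\cdot\frac{84}{336}=\frac5{16}$. With sources $W_F$, the stationary equations are
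$$\lambda_aQ^a=\tfrac{11}{16}J+W_a,\qquad\lambda_bQ^b=\tfrac5{16}J+W_b,\qquad J=\tfrac14(3\lambda_aQ^a+5\lambda_bQ^b).$$
Their solution is
$$Q^a=\frac{\alpha}{6R}(39W_a+55W_b),\qquad Q^b=\frac{\beta}{6R}(15W_a+31W_b).\tag{B2}$$

The unperturbed sublevel populations are $p_a=\alpha/(9\alpha+7\beta)$ and $p_b=\beta/(9\alpha+7\beta)$. Quantize along $x$. Per unit population and rate, the $u$ and $t$ terms inject the nuclear alignments
$$\sum_m\left[K_F(m)(m^2-5)-\tfrac14m^2\right]=21s_F,\qquad\sum_m\tfrac14m^2\left[s_F-K_F(m)\right]=\tfrac{63}8s_F.$$
Let $j_2=21\sum_Fs_Fp_F(u_F+3t_F/8)$. Including depopulation, $W_a=\frac{11}{16}j_2-\frac{77}2u_ap_a$ and $W_b=\frac5{16}j_2+\frac{21}2u_bp_b$. Then $A_F\equiv Q^F_{xx}=-2Q^F_{yy}=-2Q^F_{zz}$ is
$$A_a=-\tfrac{77}4\alpha(U+3T),\qquad A_b=-\tfrac{21}4\beta(U+5T).\tag{B3}$$
Equations (B1) and (B3) give Eq. (13).

*Seed.* Precession supplies the $zx$ sources $W_F=-\frac32s_F\omega_yA_F$, so
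$$Q^a_{zx}=-\frac{\alpha\omega_y}{4R}(39A_a-55A_b),\qquad Q^b_{zx}=-\frac{\beta\omega_y}{4R}(15A_a-31A_b).\tag{B4}$$
The tensor light shift $s_Fh_FF_x^2/16$ exerts the torque $-s_Fh_FQ^F_{zx}/8$ along $y$. Also, $\sigma_x(\mathbf I\times\mathbf S)_y\sigma_x=I_zS_x+I_xS_z$, whose mean in level $F$ is $s_FQ_{zx}^F/4$. The $v$ term thus injects $s_Fv_FQ^F_{zx}/16$. Hence
$$M\kappa_0\omega_y=\tfrac1{16}\sum_Fs_F(c_Iv_F-2c_Fh_F)\,Q^F_{zx}.\tag{B5}$$
Setting $v_F=h_F$ and $T=0$ gives Eq. (14).

*Helicity.* For helicity $\zeta$, $V^\dagger V=1-2\zeta S_z$. At $\epsilon=0$, depopulation supplies $15r_ap_a\zeta$ to $f_{az}$ and $-7r_bp_b\zeta$ to $f_{bz}$. Repopulation injects the nuclear spin $-\frac{21}2(r_ap_a-r_bp_b)\zeta$. The weighted sum is $(15\alpha-7\beta)\bar r\zeta\simeq8\bar r\zeta$, where $\bar r=9r_ap_a+7r_bp_b$. This is the last term of Eq. (11).

The helicity-odd part of the absorption operator $\Pi_FV^\dagger(r_F+u_FK)V\Pi_F$ gives
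$$gP_z=\sum_F\left[-\tfrac14s_Fr_F+\tfrac1{16}(4-s_F)u_F\right]f_{Fz}.$$
The transverse entries of the table satisfy $J_u-N=(4-s_F)/32$. The total optical torque is therefore $\frac12gP_z-\frac7{80}t_af_{az}$. At threshold it balances the loss $\frac12R_{SD}P_z+\Gamma_D(f_{az}+f_{bz})$, which gives Eq. (16).

It remains to check that $t_a\ge0$. Equation (3) gives $t_F=\delta\tau(r_F\delta\tau-h_F)/(1+\delta^2\tau^2)$. Since $\Delta_{bF}-\Delta_{aF}=\delta$, the argument of $\ell_{aF}+\ell_{bF}^*$ is below $\arctan(\delta/2\gamma_c)$, so $h_F/r_F<\delta/2\gamma_c$. Thus $t_F\ge0$ for $\tau=0$ and for $2\gamma_c\tau\ge1$. The latter condition holds physically, because the collisions that randomize the excited electron also broaden the line.
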